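\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Car}{\mathsf{C}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Coregularity zero and the Cartier operator]
{Index of coregularity zero pairs via the Cartier operator}
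\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Filipazzi, Mauri, and Moraga that the index of a projective generalized log Calabi--Yau pair of coregularity $0$ and Weil index $\lambda$ divides $\lcm(\lambda,2)$.
For usual pairs, the proof consists of one computation with the Cartier operator, followed by Dirichlet's theorem on primes.
It needs neither the Minimal Model Program nor log canonicity.
We reduce generalized pairs to usual ones by replacing the moduli part with an effective divisor, at the cost of a denominator prime to the index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A log Calabi--Yau pair of dimension $n$ has \emph{coregularity $0$} if, on some crepant birational model, $n$ boundary components of coefficient $1$ meet transversally at a point.
We call such a point a \emph{corner}; see Definition~\ref{def:corner}.
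The torus fixed points of a smooth toric pair are the basic example.

The aim of this article is to show that a single corner controls the index of the pair, for an elementary reason.

\subsection{Bounds on the index}
The \emph{index} of a log Calabi--Yau pair $(X,B)$ is the least positive integer $m$ with $m(K_X+B)\sim 0$.
Bounds depending on the dimension and on the coefficients of $B$ have recently been announced in \cite{OAI26,HLS26}.
The dependence on the dimension cannot be removed, as Esser, Totaro, and Wang found klt Calabi--Yau varieties whose index is doubly exponential in the dimension \cite{ETW22}.
In coregularity $0$, however, Filipazzi, Mauri, and Moraga obtained an optimal bound in which the dimension does not appear \cite{FMM22}.

\subsection{Main Theorem}
We give a new proof of their result.

\begin{introthm}[{\cite[Theorem 1]{FMM22}}]\label{thm:main}
Consider a projective generalized log Calabi--Yau pair $(X,B,\bM)$ of coregularity $0$.
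Let $\lambda$ be a positive integer such that $\lambda B$ is integral and $\lambda\bM$ is b-Cartier, and set $\lambda'\coloneqq\lcm(\lambda,2)$.
Then $\lambda'(K_X+B+\bM_X)\sim 0$.
\end{introthm}

The Weil index, as defined in \cite{FMM22}, is such an integer $\lambda$.
Theorem~\ref{thm:main} will follow from two independent statements.
The first one settles the case $\bM=0$, and it assumes neither projectivity nor log canonicity.

\begin{introthm}\label{thm:pairs}
Let $X$ be a normal proper variety and $B$ an effective divisor with $K_X+B\sim_\qq 0$.
Let $\lambda$ be a positive integer such that $\lambda B$ is integral.
Suppose that, for some birational morphism $f\colon Y\to X$, the divisor $B_Y$ defined by $K_Y+B_Y=f^*(K_X+B)$ has a corner.
Then $\lcm(\lambda,2)(K_X+B)\sim 0$.
\end{introthm}

The second one is a variant of the basepoint-free theorem.

\begin{introprop}\label{prop:free}
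Let $(Y,\Delta)$ be a projective $\qq$-factorial klt pair, and let $E$ be an effective divisor such that $E-(K_Y+\Delta)$ is nef and big.
Let $N$ be a nef Cartier divisor and $m$ a positive integer.
Then there is a positive integer $k\equiv 1 \pmod m$ such that the restriction of $\cO_Y(kN)$ to $Y\setminus\Supp E$ is globally generated.
\end{introprop}

\subsection{Earlier proofs}
The argument of \cite{FMM22} is an induction on the dimension with two cases.
If $B^{<1}+\bM_X\not\equiv 0$, it passes to a Koll\'ar--Xu model \cite{KX16,FS23} and then to a Mori fiber space.
There it controls the Weil index under adjunction by means of \cite{FMP22}, checks a Cartier condition in codimension $2$, and lifts a section from a boundary component.
If $B^{<1}+\bM_X\equiv 0$, it removes $\bM$ by rational connectedness.
It then studies either the orientation of the dual complex or, following Koll\'ar, residues along $\pp^1$-links.
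Figueroa, Filipazzi, Moraga, and Peng recover the bound $2\lambda$ using the theory of complements \cite{FFMP25}.

Of this machinery, we keep only the Koll\'ar--Xu model and the standard theorems of the klt Minimal Model Program (MMP).
They are stated in \S\ref{sec:birational}, and they are needed only when $\bM\neq 0$.
We have no induction on the dimension for the index and no division into cases.
Dual complexes, $\pp^1$-links, rational connectedness, differents, and the lifting of sections do not appear.

\subsection{Strategy of the proof of Theorem~\ref{thm:main}}
Suppose first that $\bM=0$, and let $m$ be the index.
An $m$-th root of the trivializing pluricanonical form is a top form on a cyclic cover, and it transforms by a character $\chi$ of order $m$.
Modulo a prime $p$, the Cartier operator sends it to a form with character $\chi^{1/p}$.
The new form is non-zero because of the corner.
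If $p\equiv 1\pmod\lambda$, its poles are no worse than those of the original form.
Thus the two forms are proportional, and $m$ divides $p-1$.
By Dirichlet's theorem, this can hold for all large $p\equiv 1\pmod\lambda$ only if $m$ divides $\lambda'$.
In \S\ref{sec:pairs}, we carry out this computation directly on $X$.

For general $\bM$, we apply Proposition~\ref{prop:free} on a resolution of a Koll\'ar--Xu model.
It lets us replace $\bM$ with an effective divisor that avoids a corner, while multiplying $\lambda$ by some $k\equiv 1\pmod m$.
Theorem~\ref{thm:pairs} then shows that $m$ divides $k\lambda'$, hence $\lambda'$; see \S\ref{sec:moduli}.

Several of these ideas have precedents.
The non-vanishing at a corner is the mechanism behind the Mehta--Ramanathan criterion for Frobenius splitting \cite{MR85}, \cite[\S1.3]{BK05}.
The relation between splittings and Calabi--Yau boundaries is developed in \cite{SS10}.
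Adding a large multiple of a nef Cartier divisor, so that an MMP becomes trivial for it, is a standard device; see \cite[Lemma 4.4]{BZ16}.
The idea of passing to a Koll\'ar--Xu model in this problem comes from \cite{FMM22}.

\section{Notation}\label{sec:notation}

Our terminology follows \cite{KM98} and \cite{FS23}.
Divisors have rational coefficients, and $D\sim 0$ means that $D$ is the divisor of a rational function.
The letter $n$ denotes the dimension of the variety at hand.

The ground field $\kk$ has characteristic $0$, and we take it to be algebraically closed.
This is no loss in Theorems~\ref{thm:main} and~\ref{thm:pairs}.
Indeed, $X$ is geometrically integral over $H^0(X,\cO_X)$, and the hypotheses persist over the algebraic closure of this field.
The conclusion descends, because an integral divisor $L\sim_\qq 0$ is principal exactly when $H^0(X,\cO_X(L))\neq 0$.

Given a generalized pair $(X,B,\bM)$ and a birational morphism $f\colon Y\to X$, we write
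\[
K_Y+B_Y+\bM_Y=f^*(K_X+B+\bM_X).
\]
The generalized pair is \emph{log Calabi--Yau} if it is generalized log canonical (glc) and $K_X+B+\bM_X\sim_\qq 0$.
A glc pair is \emph{generalized dlt} if, near the generic point of each glc center, $(X,B)$ is log smooth and $\bM$ descends.
In that case, the glc centers are the strata of $B^{=1}$.
Every glc pair has a crepant $\qq$-factorial generalized dlt modification whose exceptional divisors have coefficient $1$; see \cite[Lemma 4.5]{BZ16} and \cite[\S2]{FS23}.
The pair has \emph{coregularity $0$} if such a modification has a glc center that is a closed point.

\begin{definition}[Corner]\label{def:corner}
Let $\Delta$ be a divisor, not necessarily effective, on a normal variety $Y$.
A smooth closed point $y\in Y$ is a \emph{corner} of $\Delta$ if there are local coordinates $t_1,\dots,t_n$ at $y$ such that $\Delta=\dv(t_1\cdots t_n)$ near $y$.
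\end{definition}

\section{Preliminaries}

This section contains three elementary lemmas, followed by the results that we quote from birational geometry.

\subsection{Index and function field}
The index can be read off from the function field.

\begin{lemma}\label{lem:index}
Let $X$ be a normal proper variety, and let $D=\frac1m\dv(u)$ with $u\in\kk(X)^*$.
For an integer $r$, we have $rD\sim 0$ if and only if $u^r$ is an $m$-th power in $\kk(X)$.
In particular, crepant birational generalized log Calabi--Yau pairs have the same index.
\end{lemma}

\begin{proof}
We have $rD=\dv(h)$ if and only if $u^rh^{-m}$ has divisor zero, i.e., is a non-zero constant.
Constants are $m$-th powers.
For crepant birational pairs, one can use the same $u$ and $m$ on both models.
\end{proof}

\subsection{Corners}
Corners survive on log resolutions.

\begin{lemma}\label{lem:corner}
Let $\pi\colon Y\to V$ be a proper birational morphism of smooth varieties, and let $K_Y+\Delta_Y=\pi^*(K_V+\Delta)$.
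Assume that $\Delta$ has a corner and that $\Delta_Y$ has simple normal crossing support.
Then $\Delta_Y$ has a corner.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial.
For $n>0$, shrink $V$ so that $\Delta$ is a reduced simple normal crossing divisor.
Let $S$ be a component through the corner, and let $S_Y$ be its strict transform.
By adjunction, $(\Delta_Y-S_Y)|_{S_Y}$ is the crepant pull-back of $(\Delta-S)|_S$, so it has a corner by induction.
As $S_Y$ has coefficient $1$ in $\Delta_Y$ and the crossings are normal, this point is also a corner of $\Delta_Y$.
\end{proof}

\subsection{The Cartier operator}
Let $X$ be a normal variety over an algebraically closed field of characteristic $p>0$.
The \emph{Cartier operator} $\Car$ is an additive operator on the rational $n$-forms of the function field of $X$, and it satisfies $\Car(g^p\alpha)=g\,\Car(\alpha)$ for every rational function $g$.
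It has the following local description; see \cite[\S1.3]{BK05}.
Let $t_1,\dots,t_n$ be local coordinates at a smooth point $y$ of any birational model, and set
\begin{equation}\label{eq:theta}
\theta\coloneqq\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
\end{equation}
Each $g\in\cO_y$ can be written uniquely as $g=\sum_I g_I^p\,t^I$, with $I\in\{0,\dots,p-1\}^n$ and $g_I\in\cO_y$.
Then
\begin{equation}\label{eq:cartier}
\Car(g\,\theta)=g_{(0,\dots,0)}\,\theta,
\qquad
\Car(g\,dt_1\wedge\dots\wedge dt_n)=g_{(p-1,\dots,p-1)}\,dt_1\wedge\dots\wedge dt_n.
\end{equation}

\begin{lemma}\label{lem:cartier}
With this notation, the following hold:
\begin{enumerate}
\item[(i)] if $g$ is a unit at $y$, then $\Car(g\,\theta)\neq 0$; and
\item[(ii)] if $G$ is an integral divisor on $X$, and $\alpha$ is a rational $n$-form with $\dv(\alpha)\geq pG$ and $\Car(\alpha)\neq 0$, then $\dv(\Car(\alpha))\geq G$.
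\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $g_{(0,\dots,0)}(y)^p=g(y)\neq 0$.
Since $X$ is normal, (ii) can be checked on the smooth locus.
If $z$ is a local equation of $G$ there, then $z^{-p}\alpha$ is regular.
By \eqref{eq:cartier}, so is $\Car(z^{-p}\alpha)=z^{-1}\Car(\alpha)$.
\end{proof}

\subsection{Results from birational geometry}\label{sec:birational}
The following statements are used only in \S\ref{sec:moduli}.
The first is Filipazzi and Svaldi's extension of \cite[Theorem 49]{KX16} to generalized pairs.

\begin{theorem}[{Koll\'ar--Xu models, \cite[Theorem 4.2]{FS23}}]\label{thm:KX}
Let $(X',B',\bM)$ be a projective $\qq$-factorial generalized dlt log Calabi--Yau pair.
There are a projective generalized log Calabi--Yau pair $(\overline X,\overline B,\bM)$, a crepant birational map $\phi\colon X'\dashrightarrow\overline X$, and a morphism $q\colon\overline X\to Z$ such that:
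\begin{enumerate}
\item there is an effective $q$-ample divisor $A$ with $\Supp A=\Supp\overline B^{=1}$;
\item every glc center of $(\overline X,\overline B,\bM)$ dominates $Z$;
\item every $\phi^{-1}$-exceptional divisor is a component of $\overline B^{=1}$; and
\item $\phi^{-1}$ is an isomorphism on $\overline X\setminus\Supp\overline B^{=1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:MMP}
Let $(Y,\Gamma)$ be a projective $\qq$-factorial klt pair.
\begin{enumerate}
\item[(i)] If $\Gamma$ is big and $K_Y+\Gamma$ is pseudo-effective, then some $(K_Y+\Gamma)$-MMP terminates with a minimal model \cite[Corollary 1.4.2]{BCHM10}.
\item[(ii)] Every $(K_Y+\Gamma)$-negative extremal ray $R$ contains the class of a curve $C$ with $(K_Y+\Gamma)\cdot C\geq -2n$.
A line bundle of degree $0$ on $R$ is the pull-back of a line bundle under the contraction of $R$ \cite[Theorem 3.7]{KM98}.
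\item[(iii)] If $L$ is a nef Cartier divisor and $L-(K_Y+\Gamma)$ is ample, then $|\ell L|$ is basepoint-free for all integers $\ell\gg 0$ \cite[Theorem 3.3]{KM98}.
\end{enumerate}
\end{theorem}

\section{Index of usual pairs}\label{sec:pairs}

We now prove Theorem~\ref{thm:pairs}.
Recall from Kummer theory that, over a field $F$ containing a primitive $m$-th root of unity, $T^m-u$ is irreducible if and only if $u$ has order $m$ in $F^*/(F^*)^m$.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $y\in Y$ be the corner, with coordinates $t_1,\dots,t_n$, and let $\theta$ be the form \eqref{eq:theta}.
We take $K_X$ and $K_Y$ to be the divisors of $\theta$, so that $K_Y+B_Y=0$ near $y$.
Set $D\coloneqq K_X+B$, let $m$ be its index, and choose $u\in\kk(X)^*$ with
\begin{equation}\label{eq:u}
\dv(u)=-mD.
\end{equation}
On $Y$, the divisor of $u$ is $-m(K_Y+B_Y)$, so $u$ is a unit at $y$.
By Lemma~\ref{lem:index} and the minimality of $m$, the polynomial $T^m-u$ is irreducible over $\kk(X)$.
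We may assume that $\lambda$ is the least positive integer with $\lambda B$ integral.
Then $\lambda$ divides $m$.

\smallskip
\noindent\emph{Step 1: reduction modulo $p$.}
Spread out $X$, $Y$, $f$, $y$, $u$, the $t_i$, and the components of $K_X$ and $B$ over a finitely generated subring $R\subset\kk$.
After inverting a non-zero element of $R$, every geometric fiber has the following properties, where we keep the same letters for the reductions:
\begin{itemize}
\item $X$ is a normal proper variety, and $f\colon Y\to X$ is birational;
\item the $t_i$ are local coordinates at the smooth point $y$, and $u$ is a unit there;
\item $K_X=\dv(\theta)$, the divisor $\lambda B$ is effective and integral, and \eqref{eq:u} holds; and
\item $T^m-u$ is irreducible over the function field of $X$.
\end{itemize}
Here we use that geometric integrality and geometric normality are constructible conditions \cite[9.7.7 and 9.9.4]{EGA}.
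The identities of divisors can be checked on the smooth locus, where they spread out as identities of relative Cartier divisors.
For the last property, take an open set $V\subset X$ on which $u$ is a unit, and apply the constructibility of geometric integrality to $\{T^m=u\}\subset V\times\mathbb A^1$.
As $R$ is finitely generated and of characteristic $0$, such a fiber exists over $\overline{\mathbb F}_p$ for all but finitely many primes $p$.

\smallskip
\noindent\emph{Step 2: if $p\equiv 1\pmod\lambda$ is a large prime, then $m$ divides $p-1$.}
We work on a fiber over $\overline{\mathbb F}_p$, with $p\nmid m$.
Choose integers $a$ and $c$ with
\[
pc-am=p-1.
\]
Since $\lambda$ divides both $m$ and $p-1$, it divides $c$.
Hence $K_X-cD$ is an integral divisor.
As $B$ is effective, we have
\begin{align*}
\dv(u^a\theta)&=K_X+(p-1)D-pcD\\
&=p(K_X-cD)+(p-1)B\;\geq\; p(K_X-cD).
\end{align*}
Write $\Car(u^a\theta)=h\,\theta$.
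Lemma~\ref{lem:cartier}(i) gives $h\neq 0$, and Lemma~\ref{lem:cartier}(ii) gives $\dv(h)+K_X\geq K_X-cD$.
Therefore,
\[
\dv(h^mu^{-c})=m\,(\dv(h)+cD)\geq 0.
\]
Since $X$ is normal and proper, $h^mu^{-c}$ is a non-zero constant.
Thus $u^c$ is an $m$-th power.
The irreducibility of $T^m-u$ forces $m\mid c$, and so $m$ divides $pc-am=p-1$.

\smallskip
\noindent\emph{Step 3: conclusion.}
By Dirichlet's theorem, every class in the kernel of the surjection $(\zz/m\zz)^*\to(\zz/\lambda\zz)^*$ contains infinitely many primes.
By Step 2, this kernel is trivial.
So $\varphi(m)=\varphi(\lambda)$, where $\varphi$ is Euler's function.
For a prime $\ell$, the ratio $\varphi(\ell d)/\varphi(d)$ equals $\ell$ if $\ell\mid d$, and it equals $\ell-1$ otherwise.
It is therefore $1$ only when $\ell=2$ and $d$ is odd.
Hence either $m=\lambda$, or $\lambda$ is odd and $m=2\lambda$.
In both cases, $m$ divides $\lcm(\lambda,2)$.
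\end{proof}

\section{Removing the moduli part}\label{sec:moduli}

We first prove Proposition~\ref{prop:free}, and then we combine it with Theorem~\ref{thm:pairs}.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Set $U\coloneqq Y\setminus\Supp E$ and $a\coloneqq 2n+1$.
Both $E-(K_Y+\Delta)$ and $E+aN-(K_Y+\Delta)$ are nef and big.
By \cite[Proposition 2.61]{KM98} and Bertini's theorem, there are big boundaries $\Gamma$ and $\Theta$ such that $(Y,\Gamma)$ and $(Y,\Theta)$ are klt and
\[
K_Y+\Gamma\sim_\qq E,\qquad K_Y+\Theta\sim_\qq E+aN.
\]
By Theorem~\ref{thm:MMP}(i), there is a $(K_Y+\Theta)$-MMP
\[
Y=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_r
\]
ending with a minimal model.
We denote push-forwards to $Y_i$ by the subscript $i$.
We claim that, for every $i$:
\begin{enumerate}
\item[(a)] $N_i$ is a nef Cartier divisor;
\item[(b)] $(Y_i,\Gamma_i)$ is klt; and
\item[(c)] $U$ maps isomorphically onto an open subset of $Y_i\setminus\Supp E_i$.
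\end{enumerate}

These hold for $i=0$.
Assume them for some $i<r$, and let $R$ be the extremal ray contracted in the next step.
We have $(E_i+aN_i)\cdot R<0$ and $N_i$ is nef, so $E_i\cdot R<0$.
Thus $R$ is $(K_{Y_i}+\Gamma_i)$-negative.
By Theorem~\ref{thm:MMP}(ii), it contains a curve $C$ with $E_i\cdot C\geq -2n$.
Then $0\leq aN_i\cdot C<2n$, and so the integer $N_i\cdot C$ is $0$.
Hence $\cO_{Y_i}(N_i)$ is the pull-back of a nef line bundle on the base of the contraction, and $\cO_{Y_{i+1}}(N_{i+1})$ is the pull-back of the same line bundle.
This proves (a) for $i+1$.
The step is also a step of a $(K_{Y_i}+\Gamma_i)$-MMP, which gives (b).
Every contracted curve is negative against $E_i$ and so lies in $\Supp E_i$, which gives (c).

On $Y_r$, the divisor $G\coloneqq E_r+aN_r\sim_\qq K_{Y_r}+\Theta_r$ is nef.
Choose a positive multiple $j$ of $m$ such that $jE_r$ is Cartier, and set
\[
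L\coloneqq jG+N_r=jE_r+(ja+1)N_r.
\]
Then $L$ is nef and Cartier, and $L-(K_{Y_r}+\Theta_r)\sim_\qq(j-1)G+N_r$ is nef.
As $\Theta_r$ is big, it is $\qq$-linearly equivalent to the sum of a klt boundary and an ample divisor.
So Theorem~\ref{thm:MMP}(iii) shows that $|\ell L|$ is basepoint-free for all $\ell\gg 0$.
Take such an $\ell$ with $\ell\equiv 1\pmod m$, and set $k\coloneqq\ell(ja+1)$.
Then $k\equiv 1\pmod m$, and $\ell L|_U=kN|_U$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X',B',\bM)$ be a $\qq$-factorial generalized dlt modification with a glc center that is a closed point $x'$.
Apply Theorem~\ref{thm:KX} to it, and keep the notation of that theorem.
The divisors extracted along the way have coefficient $1$, so $\lambda\overline B$ is integral.
By Lemma~\ref{lem:index}, it suffices to show that $\lambda'D\sim 0$, where
\[
D\coloneqq K_{\overline X}+\overline B+\bM_{\overline X}.
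\]
Fix a positive integer $m$ with $mD\sim 0$.

\smallskip
\noindent\emph{Step 1: a corner and an ample divisor.}
Let $f\colon Y\to\overline X$ be a projective log resolution of $(\overline X,\overline B)$ that dominates $X'$ and on which $\bM$ descends.
We choose it so that $N\coloneqq\lambda\bM_Y$ is nef and Cartier.
The exceptional divisors of $f$ and the strict transform of $\overline B$ form a simple normal crossing divisor $\Sigma$, which supports $B_Y$.

The point $x'$ is a corner of $B'$, and $\bM$ descends near it.
So, over a neighborhood of $x'$, the divisor $K_Y+B_Y$ is the pull-back of $K_{X'}+B'$.
By Lemma~\ref{lem:corner}, $B_Y$ has a corner $y$.
The point $f(y)$ is a glc center, so $Z$ is a point by Theorem~\ref{thm:KX}(2).
Thus $A$ is ample.
By Theorem~\ref{thm:KX}(4), $\overline X\setminus\Supp A$ is identified with an open subset of $X'\setminus\Supp (B')^{=1}$, which meets no glc center.
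Therefore, every component of $B_Y^{=1}$ appears in $f^*A$ with positive coefficient.

\smallskip
\noindent\emph{Step 2: an effective divisor avoiding the corner.}
For a small rational number $\epsilon>0$, write
\[
B_Y-\epsilon f^*A=\Delta-E,
\]
with $\Delta$ and $E$ effective and without common components.
Both are supported on $\Sigma$.
By Step 1, the coefficients of $\Delta$ are less than $1$, so $(Y,\Delta)$ is klt.
The divisor $E$ is $f$-exceptional, since $\overline B-\epsilon A\geq 0$.
Moreover, $y\notin\Supp E$, since the $n$ components of $\Sigma$ through $y$ have coefficient $1$ in $B_Y$.
Finally, $K_Y+B_Y+\bM_Y\sim_\qq 0$ shows that
\[
E-(K_Y+\Delta)\sim_\qq\epsilon f^*A+\bM_Y
\]
is nef and big.

By Proposition~\ref{prop:free}, there are a positive integer $k\equiv 1\pmod m$ and a rational function $\psi$ such that the integral divisor
\[
H\coloneqq kN+\dv(\psi)
\]
is effective on $Y\setminus\Supp E$ and does not contain $y$ in its support.
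As $E$ is exceptional, $f_*H$ is effective.

\smallskip
\noindent\emph{Step 3: conclusion.}
Set $B^+\coloneqq\overline B+\frac{1}{k\lambda}f_*H$.
This divisor is effective, and $k\lambda B^+$ is integral.
We have
\[
K_{\overline X}+B^+=D+\tfrac{1}{k\lambda}\dv(\psi)\sim_\qq 0,
\qquad
f^*(K_{\overline X}+B^+)=K_Y+B_Y+\tfrac{1}{k\lambda}H,
\]
and $y$ is a corner of $B_Y+\frac{1}{k\lambda}H$.
So Theorem~\ref{thm:pairs} applies to $(\overline X,B^+)$, with $k\lambda$ in place of $\lambda$.
Since $\lcm(k\lambda,2)$ divides $k\lambda'$, we obtain
\[
k\lambda'D=k\lambda'(K_{\overline X}+B^+)-\tfrac{\lambda'}{\lambda}\dv(\psi)\sim 0.
\]
As $mD\sim 0$ and $k\equiv 1\pmod m$, it follows that $\lambda'D\sim 0$.
\end{proof}

\section{Examples}

We close with three examples, which concern the sharpness of the bound and the role of two ingredients of the proof.

\begin{example}
The bound $\lambda'$ is attained for every $\lambda$.
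As in \cite[Example 60]{KX16}, divide $(\pp^1)^3$ with its toric boundary by the involution $t_i\mapsto t_i^{-1}$.
The involution has only isolated fixed points, all of them off the boundary, and it sends $\theta$ to $-\theta$.
So the quotient has reduced boundary, coregularity $0$, and index $2$.
Its product with the pair
\[
\big(\pp^1,\ \{0\}+\tfrac1\lambda\{1\}+(1-\tfrac1\lambda)\{\infty\}\big)
\]
has coregularity $0$, Weil index $\lambda$, and index $\lcm(\lambda,2)$.
\end{example}

\begin{example}
Theorem~\ref{thm:pairs} fails if $B$ is not effective.
Let $y$ and $z$ be distinct points of an elliptic curve $X$ such that $y-z$ has order $m$ in $\Pic(X)$.
Then $B\coloneqq y-z$ is integral and has a corner at $y$, while $K_X+B$ has index $m$.
\end{example}

\begin{example}
The divisor $H$ in the proof of Theorem~\ref{thm:main} need not exist before the change of model.
Let $X$ be a smooth rational surface with $|-K_X|=\{F\}$, where $F$ is a curve of Kodaira type $\mathrm I_1^*$; these are the surfaces of type $D_5^{(1)}$ in \cite{Sak01}.
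The divisor $F$ is nef.
Taking $B=\bM_X=\frac12F$, with $\bM$ descending on $X$, we get a generalized log Calabi--Yau pair with $\lambda=2$ and $N=F$.
The two double components of $F$ meet at a corner.
Since $H^1(X,\cO_X)=0$ and $h^0(X,\cO_X(F))=1$, the line bundle $\cO_F(F)$ is a non-trivial element of $\Pic^0(F)\simeq\mathbb G_a$, so it is not torsion.
Hence $|kN|=\{kF\}$ for every $k\geq 1$, and this divisor passes through the corner.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~M\textsuperscript{c}Kernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q. Zhang,
\emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs},
Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[BK05]{BK05}
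M.~Brion and S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory},
Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[EGA]{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie},
Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[ETW22]{ETW22}
L.~Esser, B.~Totaro, and C.~Wang,
\emph{Calabi--Yau varieties of large index},
arXiv:2209.04597.

\bibitem[FFMP25]{FFMP25}
F.~Figueroa, S.~Filipazzi, J.~Moraga, and J.~Peng,
\emph{Complements and coregularity of Fano varieties},
Forum Math. Sigma \textbf{13} (2025), e39.

\bibitem[FMP22]{FMP22}
F.~Figueroa, J.~Moraga, and J.~Peng,
\emph{Log canonical thresholds and coregularity},
preprint, 2022.

\bibitem[FMM22]{FMM22}
S.~Filipazzi, M.~Mauri, and J.~Moraga,
\emph{Index of coregularity zero log Calabi--Yau pairs},
arXiv:2209.02925.

\bibitem[FS23]{FS23}
S.~Filipazzi and R.~Svaldi,
\emph{On the connectedness principle and dual complexes for generalized pairs},
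Forum Math. Sigma \textbf{11} (2023), e33.

\bibitem[HLS26]{HLS26}
Z.~Hu, K.~Liu, and Y.~Shen,
\emph{Uniform indices and effective Iitaka fibrations},
arXiv:2612.25064.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KX16]{KX16}
J.~Koll\'ar and C.~Xu,
\emph{The dual complex of Calabi--Yau pairs},
Invent. Math. \textbf{205} (2016), 527--557.

\bibitem[MR85]{MR85}
V.~B. Mehta and A.~Ramanathan,
\emph{Frobenius splitting and cohomology vanishing for Schubert varieties},
Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[OAI26]{OAI26}
OpenAI,
\emph{Uniform indices for semi-log-canonical log Calabi--Yau pairs},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Sak01]{Sak01}
H.~Sakai,
\emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations},
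Comm. Math. Phys. \textbf{220} (2001), 165--229.

\bibitem[SS10]{SS10}
K.~Schwede and K.~E. Smith,
\emph{Globally $F$-regular and log Fano varieties},
Adv. Math. \textbf{224} (2010), 863--894.

\end{thebibliography}

\end{document}
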